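# Exact critical excitation-inhibition balance at low activity in dense neural networks without clustering

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dense threshold networks can be tuned to the edge of chaos by their fraction $F_+$ of excitatory links. In random networks this has been found only at high activity, and a low-activity critical point has been seen in simulations of highly clustered networks that obey Dale's principle. Here we prove that a low-activity critical point exists without either property, and we obtain it in closed form. In scale-free networks with degree exponent $2<\gamma<3$ and a threshold proportional to the mean degree, the critical balance tends to $F_+=(\gamma-1)/2$, while the critical activity can be arbitrarily low. We extend this to general degree distributions, derive the order parameter and the avalanche exponents, and prove a converse.

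---

Random threshold networks pass from order to chaos when a single flipped neuron causes one further flip on average [1–5]. With equal excitation and inhibition and a small threshold, this happens at a mean degree $k$ of order one. Cortical neurons, however, have about $10^4$ inputs, 70–80% of them are excitatory, and few fire at any time.

Pinheiro Neto *et al.* [6] found a critical line at large $k$ by varying $F_+$. It drifts to $F_+=1/2$ as $k\to\infty$, and Baumgarten and Bornholdt [7] pointed out that nearly all neurons are active on it. They observed a second critical point at low activity after adding high clustering and Dale's principle, and later studied self-organization of the balance in such networks [8]. Their evidence for this point is numerical. Analytical results exist for other models. Larremore *et al.* [9] treated stochastic units. Kuśmierz *et al.* [10] solved threshold networks with heavy-tailed weights, whose critical point borders the silent state and relies on synapses strong enough to fire a neuron alone.

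We keep the dynamics and the $\pm1$ weights of Ref. [7] and show that a broad degree distribution can replace both clustering and Dale's principle. In the dense limit, the resulting critical point can have any balance $1/2<F_+<1$ together with any activity $0<A<1$. All proofs are in the Supplemental Material.

The $N$ neurons are updated in parallel,

$$\sigma_i(t+1)=\mathbf 1\Big\{\sum_j w_{ij}\sigma_j(t)>h\Big\},\tag{1}$$

with an integer threshold $h\ge0$. Each neuron independently draws positive marks $(x,y)$ with $\mathbb Ex=\mathbb Ey=1$ and $y\le\mathrm{const}\,(1+x)$. The link $j\to i$ is present independently with probability $p_{ij}=\min(1,kx_iy_j/N)$. Thus $kx$ and $ky$ are the expected in- and out-degrees, and $x=y=1$ is the Erdős–Rényi network. These networks are locally tree-like as $N\to\infty$.

Signs are positive with probability $F_+$. They may be drawn per link or, following Dale's principle, per sending neuron, and every result holds in both cases. We write $F_-=1-F_+$ and $\nu=2F_+-1$. Neurons are initially active independently with probability $A_0$. Unless stated otherwise, $N\to\infty$ is taken first.

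Let $A$ be the fraction of active neurons and $B$ the fraction of links with an active source. As the sensitivity we use $\Lambda$, the factor by which the number of perturbed links grows per step. For $y=1$ it is the sensitivity $\lambda$ of Ref. [7]. When in- and out-degrees are correlated, the weighting by links is needed [11,12]. A *critical point* is a stationary state with $B>0$ and $\Lambda=1$.

The degree distribution enters through

$$G(\xi)=\mathbb P(x>\xi),\qquad T(\xi)=\mathbb E\big[y\,\mathbf 1\{x>\xi\}\big],\qquad \alpha(\xi)=-\frac{d\ln T}{d\ln\xi}.$$

Here $T(\xi)$ is the fraction of links sent by neurons of expected in-degree above $k\xi$, and $\alpha$ is its local power-law exponent. We call the distribution *regular* if $x$ has a density and $q(\xi)=-\xi T'(\xi)=\alpha(\xi)T(\xi)$ is bounded.

**Theorem 1 (critical line).** *Let the distribution be regular, and let $\alpha$ be continuous and nondecreasing near a point $\xi_c$ with $0<\alpha(\xi_c)<1$. Put*

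$$F_c=\frac{1+\alpha(\xi_c)}2,\qquad \eta=\alpha(\xi_c)\,\xi_c\,T(\xi_c),\qquad A_c=G(\xi_c),\tag{2}$$

*and let $k\to\infty$ with $h/k\to\eta$. There are intervals $U$ around $F_c$ and $V$ around $T(\xi_c)$ such that, for large $k$ and $F_+\in U$, all $A_0\in V$ lead to the same stationary values of $A$ and $B$. Uniformly on $U$,*

$$A\to G(\xi),\qquad \Lambda\to\frac{\alpha(\xi)}{2F_+-1},\tag{3}$$

*where $\xi$ is the solution of $\nu\xi T(\xi)=\eta$ near $\xi_c$. For large $k$ this branch contains a critical point, and all its critical points satisfy $F_+\to F_c$ and $A\to A_c$.*

The mechanism is as follows. When active inputs are added one by one, a neuron's input sum performs a random walk with drift $\nu$. The walk crosses the threshold once in net, but $1/\nu$ times in total on average. Net crossings determine the slope of the activity map, which is $\alpha$. Crossings in either direction transmit damage, so $\Lambda=\alpha/\nu$. Chaos therefore sets in at slope $\nu<1$, while the activity is still stable.

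For scale-free networks the result is global, and we also obtain the leading correction for finite thresholds.

**Theorem 2 (scale-free networks).** *Let $y=x$ have density proportional to $x^{-\gamma}$ on $x\ge x_0$, with $2<\gamma<3$. Then $\alpha=\gamma-2$ and $x_0=\alpha/(1+\alpha)$.*

*(a) For all $k$, $h$ and $F_+>1/2$, every $A_0>0$ leads to the same positive stationary activity, and $\Lambda\le\alpha/\nu$.*

*(b) Let $k\to\infty$ with $h/k\to\eta>(\gamma-2)^2/(\gamma-1)$. A critical point exists for large $k$, and every critical point with $0\le F_+\le1$ satisfies*

$$F_+=\frac{\gamma-1}{2}-\frac{\alpha(1-\alpha^2)}{4h}+O(h^{-2}),\qquad A\to\left[\frac{(\gamma-2)^2}{(\gamma-1)\,\eta}\right]^{\frac{\gamma-1}{3-\gamma}}.\tag{4}$$

The degree exponent thus fixes the critical balance, and the threshold separately sets the activity. For $\gamma=2.6$ the limit is $F_c=0.8$, with $A_c\approx4.1\%$ at $h=k/2$ and $A_c\approx0.26\%$ at $h=k$. The values $\gamma=2.3$ and $h/k=1/4$, which occur in Ref. [7], give $F_c=0.65$ and $A_c\approx9\%$ in our unclustered ensemble.

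Theorem 1 needs neither unbounded degrees nor a large ratio $h/k$. Take $y=1$ and any regular distribution with $G(\xi)=0.02\,\xi^{-0.6}$ for $1\le\xi\le10$. Then $F_c=0.8$ whenever $0.012<\eta<0.03$. The ratio $h/k=200/10^4$ gives $A_c\approx0.9\%$, although other stationary states may coexist here. If thresholds vary between neurons, the same critical point occurs even in Erdős–Rényi networks (Sec. II F).

Next, we verify that $\Lambda=1$ marks a phase transition. Let $D_t$ be the fraction of links whose sources differ between two copies of the same network, started from pairs of states drawn independently for each neuron.

**Theorem 3 (nature of the transition).** *Let $1/2<F_+<1$, and let the link activity of both copies tend to a stationary value $B>0$.*

*(a) If $\Lambda\le1$, then $D_t\to0$. If $\Lambda>1$ and $D_0>0$, then $D_t\to D^*>0$.*

*(b) If $\Lambda=1$ and $A_0=B$, the avalanche caused by flipping one random neuron obeys $\mathbb P(\mathrm{size}>s)\sim c\,s^{-1/2}$ and $\mathbb P(\mathrm{duration}>n)\sim c'/n$, with $c,c'>0$.*

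*(c) In the limit of Theorem 1 with $F_+<F_c$, the quantity $k\xi D^*$ tends to the positive root $\delta$ of*

$$\frac{\alpha(\xi)}{\nu}\,e^{-\delta}\big[I_0(\delta)+I_1(\delta)\big]=1,\tag{5}$$

*where $I_0$ and $I_1$ are modified Bessel functions.*

Part (a) is the familiar annealed criterion [1,13], checked for this ensemble. Part (b) gives the avalanche exponents $3/2$ and $2$ even when the degree variance is infinite. By (c) the transition is continuous, with $\delta\simeq2(\Lambda-1)$.

Reference [7] warns that apparent low-activity states can die out after long transients. Ours do not, even in finite networks.

**Proposition 4 (persistence).** *In Theorem 1, fix $F_+\in U$ and $A_0$ in the interior of $V$. Let $k,N\to\infty$ together with $k/N\to0$. For each $\varepsilon>0$ there is a $t_0$ such that, with probability tending to one, $|A_t-G(\xi)|<\varepsilon$ for all $t\ge t_0$ simultaneously.*

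Finally, we turn to the converse.

**Theorem 5 (converse).** *Let $h\ge1$.*

*(a) If $F_+\le1/2$, every stationary state with $B>0$ has $\Lambda\ge h+1$, for every $k$ and every distribution of the marks.*

*(b) In Erdős–Rényi networks, every sequence of critical points with $k\to\infty$ has $A\to1$, however $h$ and $F_+$ depend on $k$.*

*(c) Let the distribution be regular, with $q$ continuous and positive at $\xi$. Every sequence of critical points with $k\to\infty$ and $B\to T(\xi)$ has $2F_+-1\to\alpha(\xi)$ and $h/k\to\alpha(\xi)\,\xi\,T(\xi)$.*

Part (b) proves the observation of Ref. [7] that dense homogeneous random networks lack a low-activity critical point. Part (c) shows that Eq. (2), including the scaling $h\propto k$, is forced at any such limiting activity.

In summary, dense unclustered networks with unit weights have an order-chaos transition at arbitrarily low, persistent activity. Its balance becomes independent of $k$ and can lie in the physiological range. This point is distinct from the one simulated in Watts–Strogatz networks [7], whose theory remains open.

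As a model of cortex the state has a limitation. Its activity is carried by the best-connected neurons, an effect of in-degree heterogeneity also known from balanced networks [14]. By Eq. (5), only a fraction of order $1/k$ of the links takes part in the chaos. The mechanism does suggest how a fixed excitation-inhibition ratio could keep a network near criticality while its degree, threshold and activity all change.

# Supplemental Material

## I. Annealed equations

### A. Activity and sensitivity

For fixed $k$, the neighborhood of a random neuron converges to a Poisson branching tree, and the neighborhoods of two random neurons become independent [15]. A neuron has Poisson($kx$) inputs, whose marks are biased by $y$, and Poisson($ky$) outputs, whose marks are biased by $x$.

On this tree, the states of different inputs depend on disjoint subtrees. They are therefore independent of each other and of the signs with which they are sent. This makes the annealed equations exact for the quenched network at every fixed time, as in Ref. [16].

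The input sum of a neuron is distributed as $S_u$ with $u=kxB$. Here $S_u$ is the continuous-time random walk that steps by $\pm1$ at rates $F_\pm$. It has mean $\nu u$, variance $u$, and

$$\mathbb E\,e^{sS_u}=\exp\big[u(\cosh s-1+\nu\sinh s)\big].\tag{S1}$$

Define

$$P_j(u)=\mathbb P(S_u=j),\qquad H(u)=\mathbb P(S_u>h),\qquad R=F_+P_h+F_-P_{h+1}.$$

Then $H'=F_+P_h-F_-P_{h+1}$, and $R$ is the probability that one additional input changes the output. Hence

$$B_{t+1}=f(B_t),\qquad f(B)=\mathbb E[yH(kxB)],\qquad A_{t+1}=\mathbb E\,H(kxB_t),\qquad \Lambda=k\,\mathbb E[xyR(kxB)].\tag{S2}$$

For the rest of Sec. I let $\nu>0$ and $\rho=F_-/F_+$. By (S1), $P_j(u)$ decays exponentially in $u$. Also $H'\ge0$. This is clear for $F_+=1$, and otherwise follows from $P_j=e^{-u}\rho^{-j/2}I_j(2u\sqrt{F_+F_-})$ and $I_{h+1}\le I_h$. So $H'$ is a probability density.

For a regular distribution, substituting $u=kxB$ gives

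$$f(B)=\int_0^\infty\! H'(u)\,T\Big(\frac u{kB}\Big)du,\qquad Bf'(B)=\int_0^\infty\! H'(u)\,q\Big(\frac u{kB}\Big)du,\qquad B\Lambda=\int_0^\infty\! R(u)\,q\Big(\frac u{kB}\Big)du.\tag{S3}$$

The first formula with $G$ in place of $T$ gives $\mathbb E H(kxB)$.

### B. Dense limit

For $a<1$ and $j\ge0$, let $M_j(a)=\int_0^\infty u^{-a}P_j(u)\,du$. For $\rho<z<1$, integrating $\mathbb Ez^{S_u}=\exp[-uF_+(1-z)(1-\rho/z)]$ against $u^{-a}$ gives $\Gamma(1-a)[F_+(1-z)(1-\rho/z)]^{a-1}$. The coefficient of $z^j$ is

$$M_j(a)=\Gamma(1-a)F_+^{a-1}\sum_{n\ge0}c_nc_{n+j}\rho^n,\qquad c_n=\frac{\Gamma(n+1-a)}{\Gamma(1-a)\,n!}.\tag{S4}$$

The cases $a=0,-1,-2$ show that $\nu P_j(u)$ is a probability density in $u$ with

$$\text{mean}=\frac j\nu+\frac1{\nu^2},\qquad\text{variance}=\frac j{\nu^3}+\frac2{\nu^4}-\frac1{\nu^2}.\tag{S5}$$

**Lemma.** *Let the distribution be regular. Along any sequence of parameters with $\nu h\to\infty$ and $h/(\nu kB)\to\xi>0$, where $q$ is continuous at $\xi$,*

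$$f(B)\to T(\xi),\qquad \mathbb EH(kxB)\to G(\xi),\qquad Bf'(B)\to q(\xi),\qquad \nu B\Lambda\to q(\xi).$$

*Proof.* By (S5), $\nu u/h\to1$ in probability under the density $\nu R$. The same holds under $H'$. Indeed, at $u=ch/\nu$ the walk has mean $ch$ and variance $ch/\nu=o(h^2)$, so $H(u)\to0$ for $c<1$ and $H(u)\to1$ for $c>1$. The claims follow from (S3), since $T$, $G$ and $q$ are bounded and continuous at $\xi$. ∎

## II. Methods

### A. Existence of the low-activity critical point

*Proof of Theorem 1.* Let $f_\infty(B)=T(\eta/\nu B)$ and $B_c=T(\xi_c)$. The Lemma holds along arbitrary sequences. Therefore $f\to f_\infty$, $f'\to f_\infty'$ and $\Lambda\to q(\eta/\nu B)/\nu B$ uniformly near $(F_c,B_c)$.

At that point, Eq. (2) gives $f_\infty(B_c)=B_c$ and $f'_\infty(B_c)=\alpha(\xi_c)\in(0,1)$. Choose a small compact interval $V$ around $B_c$, and then $U$, so that $f_\infty$ is a uniform contraction of $V$ into its interior for $F_+\in U$. For large $k$ the same is true of $f$.

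The fixed point of $f$ in $V$ is thus unique, attracts $V$, and is continuous in $F_+$. It converges uniformly to the fixed point of $f_\infty$, which is $B=T(\xi)$ with $\nu\xi T(\xi)=\eta$. This proves (3).

Since $(\xi T)'=(1-\alpha)T>0$, the solution $\xi$ decreases with $F_+$. Hence $\alpha(\xi)/\nu$ decreases strictly, and it equals one at $F_c$. At finite $k$, $\Lambda$ is continuous along the branch. The intermediate value theorem gives a critical point, and uniform convergence forces all such points to $F_c$. ∎

*Proof of Proposition 4.* Let $s_j$ be the sign of neuron $j$ under Dale's principle, and $s_j=\nu$ otherwise. Given the marks and the $s_j$, the weights are independent with means $p_{ij}s_j$. With probability tending to one, their variances sum to at most $2kN$.

For fixed $a\in\{\pm1\}^N$, $\sigma\in\{0,1\}^N$ and $k\ge2$, Bernstein's inequality then gives

$$\mathbb P\Big(\sum_{ij}a_i(w_{ij}-p_{ij}s_j)\sigma_j>4\sqrt k\,N\Big)\le e^{-2N}.$$

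There are only $4^N$ such pairs $(a,\sigma)$. Replacing $p_{ij}$ by $kx_iy_j/N$ changes the sum by $o(kN)$ in probability, because the marks are integrable and $k/N\to0$. So, with probability tending to one and simultaneously for all states $\sigma$,

$$\frac1N\sum_i\Big|\frac1k\sum_jw_{ij}\sigma_j-x_i\,m(\sigma)\Big|=o(1),\qquad m(\sigma)=\frac1N\sum_jy_js_j\sigma_j .$$

Suppose $m/\nu\in V$. Since $G$ is continuous, the next state agrees with $\mathbf 1\{x_i>\eta/m\}$ except on $o(N)$ neurons. These have total $y$-weight $o(N)$, by integrability. The Glivenko–Cantelli theorem gives, uniformly in the state,

$$m_{t+1}/\nu=f_\infty(m_t/\nu)+o(1),\qquad A_{t+1}=G(\eta/m_t)+o(1).$$

Now $m_0/\nu\to A_0$, and $f_\infty$ contracts $V$ into its interior. By induction $m_t/\nu$ stays in $V$ forever and approaches $T(\xi)$ geometrically, up to an $o(1)$ error. ∎

### B. Scale-free graphs

*Proof of Theorem 2(a).* Here $T(\xi)=\min\{1,(x_0/\xi)^\alpha\}$. For $B<B'$, Eq. (S3) gives $f(B)\le f(B')\le(B'/B)^\alpha f(B)$. So $f$ is a contraction of $(0,1]$ in the variable $\ln B$, and it has one globally attracting fixed point $B$.

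Put $m_j=\int P_j(u)\,T(u/kB)\,du$. The walk must reach $1$ before it can visit $h+1$, and $T$ is nonincreasing. The strong Markov property therefore gives $m_{h+1}\le m_h$. Using $q\le\alpha T$,

$$B=F_+m_h-F_-m_{h+1}\ge\nu m_h,\qquad B\Lambda\le\alpha(F_+m_h+F_-m_{h+1})\le\alpha m_h .$$

Hence $\Lambda\le\alpha/\nu$. ∎

*Proof of Theorem 2(b).* Theorem 1 applies with $\xi_c=x_0(\eta/\alpha x_0)^{1/(1-\alpha)}>x_0$. It gives existence, with $A_c=(x_0/\xi_c)^{1+\alpha}$ as in (4).

Now take any critical point. By part (a) and Theorem 5(a), whose proof is independent, $0<\nu\le\alpha$. Write $u_0=kx_0B$ and $M_j=M_j(\alpha)$. Dividing the last formula of (S3) by the first gives

$$\Lambda=\alpha\,\frac{F_+M_h+F_-M_{h+1}-r}{F_+M_h-F_-M_{h+1}-r'},\tag{S6}$$

where

$$r=\int_0^{u_0}\!R(u)\,u^{-\alpha}du,\qquad r'=\int_0^{u_0}\!H'(u)\,(u^{-\alpha}-u_0^{-\alpha})\,du\in[0,r].$$

We have $u_0=O(h)$ and $\nu u_0\le\alpha x_0k\le(1-\varepsilon)h$ for some fixed $\varepsilon>0$. Equation (S1) with a small fixed $s>0$ gives $R(u)\le\mathbb P(S_u\ge h)\le e^{-ch}$ for $u\le u_0$. The term $n=0$ of (S4) gives $M_h\ge\Gamma(h+1-\alpha)/h!\ge(h+1)^{-\alpha}$. So $r/M_h$ is exponentially small in $h$, uniformly in $\nu$.

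Since $c_{j+1}/c_j=1-\alpha/(j+1)$, Eq. (S4) yields

$$\frac{M_{h+1}}{M_h}=1-\alpha\theta,\qquad\theta=\sum_n\frac{\pi_n}{h+n+1},$$

with probabilities $\pi_n\propto c_nc_{n+h}\rho^n$. Setting $\Lambda=1$ in (S6) gives

$$\nu=\alpha-\alpha(1+\alpha)F_-\theta+O(e^{-c'h}).$$

As $0<\theta\le1/(h+1)$, we first obtain $\nu=\alpha+O(1/h)$. Thus $\rho$ stays away from one, and $F_-=(1-\alpha)/2+O(1/h)$. The $c_n$ decrease from $c_0=1$, so $\pi_n\le\rho^n$ and $\theta=1/h+O(h^{-2})$. Substituting proves the expansion in (4).

For large $k$ the critical point therefore lies in $U$. By the uniqueness in (a) it is on the branch of Theorem 1, so its activity tends to $A_c$. ∎

### C. Absence of other critical points

*Proof of Theorem 5(a).* A Poisson variable $n$ with mean $\mu$ satisfies $\mathbb E[ng(n)]=\mu\,\mathbb Eg(n+1)$. Applying this to the numbers of up and down steps gives

$$\mathbb E\big[S_u\mathbf 1\{S_u>h\}\big]=uF_+(H+P_h)-uF_-(H-P_{h+1}).$$

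Therefore, for every $F_+$,

$$uR(u)=\mathbb E\big[(S_u-\nu u)\mathbf 1\{S_u>h\}\big]\ge(h+1-\nu u)H(u).\tag{S7}$$

For $\nu\le0$, set $u=kxB$ and average with weight $y$. This gives $B\Lambda\ge(h+1)f(B)=(h+1)B$. ∎

For the remaining parts let $z=(\nu u-h)/\sqrt u$, and let $\Phi$ be the normal distribution function. The central and local limit theorems give, as $u\to\infty$,

$$H(u)=\Phi(z)+o(1),\qquad \sqrt u\,R(u)=\Phi'(z)+o(1).\tag{S8}$$

The errors are uniform in $F_+$ and $h$, by Fourier inversion of the centered characteristic function $\exp[u(\cos s-1)+iu\nu(\sin s-s)]$.

*Proof of (b).* Here $u=kA$, $A=H(u)$ and $\Lambda=uR/H$. By (S7), $\Lambda=1$ implies $\nu u\ge h\ge1$.

The centered variable $Z=S_u-\nu u$ has $\mathbb EZ^2=u$ and $\mathbb EZ^4=3u^2+u\le4u^2$. Hölder's inequality gives $(\mathbb E|Z|)^2\ge(\mathbb EZ^2)^3/\mathbb EZ^4$. The Cauchy–Schwarz inequality gives $(\mathbb E|Z|/2)^2\le\mathbb EZ^2\,\mathbb P(Z>0)$. Together they show $A\ge\mathbb P(Z>0)\ge1/16$, so $u\to\infty$.

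Now $1=\Lambda\ge uR$ and (S8) force $\Phi'(z)\to0$. Since $z\ge0$, we get $z\to\infty$ and $A\to1$. ∎

*Proof of (c).* By (a), $\nu>0$. Suppose $\nu\sqrt k$ is bounded along a subsequence. After passing to a further subsequence, there are two cases.

- If $h/\sqrt k\to\infty$, then (S8) gives $f(B)\to0$. This contradicts $B\to T(\xi)>0$.
- If $h/\sqrt k$ is bounded, then $kxR(kxB)\to\infty$ for every $x$. Fatou's lemma gives $\Lambda\to\infty$, contradicting $\Lambda=1$.

Hence $\nu\sqrt k\to\infty$. With $\xi_k=h/(\nu kB)$, we have $z=\nu\sqrt{kB/x}\,(x-\xi_k)$. For any limit point $\xi'\in[0,\infty]$ of $\xi_k$, Eq. (S8) and $f(B)=B$ give $T(\xi')=T(\xi)$. As $T$ is strictly decreasing near $\xi$, it follows that $\xi_k\to\xi$.

Then $\nu h=\nu^2kB\xi_k\to\infty$, and the Lemma with $\Lambda=1$ gives $\nu\to\alpha(\xi)$. Finally, $h/k=\nu B\xi_k\to\alpha(\xi)\,\xi\,T(\xi)$. ∎

### D. Damage spreading

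*Proof of Theorem 3(a).* Let $b$ be the fraction of links active in both copies. Let $d_1$ and $d_2$ be the fractions active in only one copy, so that $D=d_1+d_2$. On the tree, the two input sums are $S_{kxb}+S'_{kxd_1}$ and $S_{kxb}+S''_{kxd_2}$, with three independent walks. The next value of $D$ is a continuous function of $(b,d_1,d_2)$.

When both link activities equal $B$, this function is

$$\psi(D)=2\,\mathbb E\big[y\{H(u)-C_u(u-kxD/2)\}\big],\qquad u=kxB,\quad 0\le D\le2B,$$

where $C_u(c)=\mathbb E[g_{u-c}(S_c)^2]$ and $g_s(j)=\mathbb P(j+S_s>h)$. Write $\nabla_\pm g(j)=g(j\pm1)-g(j)$. These differences commute with the generator of the walk, so

$$C_u'(c)=\sum_{s=\pm}F_s\,\mathbb E\big[(\nabla_sg_{u-c})(S_c)^2\big],\qquad C_u''(c)=\sum_{s,s'}F_sF_{s'}\,\mathbb E\big[(\nabla_s\nabla_{s'}g_{u-c})(S_c)^2\big].$$

Both are positive for $c>0$, and $C_u'(u)=R(u)$. Thus $\psi$ is increasing and strictly concave, with $\psi(0)=0$, $\psi'(0)=\Lambda$ and $\psi(2B)\le2B$. It has a positive fixed point $D^*$ exactly when $\Lambda>1$, and that fixed point is unique.

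Since both activities tend to $B$, we have $D_{t+1}=\psi(\min\{D_t,2B\})+o(1)$. Hence $\limsup D_t\le\psi(\limsup D_t)$ and $\liminf D_t\ge\psi(\liminf D_t)$. This settles the case $\Lambda\le1$.

For $\Lambda>1$ it remains to exclude $\liminf D_t=0$. Positive damage stays positive, because a neuron's only active inputs may be $h+1$ excitatory ones that are on in just one copy. Counting neurons with exactly one damaged input gives

$$D_{t+1}\ge D_t\,\mathbb E\big[kxy\,e^{-kxD_t}R(kxb_t)\big].$$

By Fatou's lemma, the factor exceeds one when $t$ is large and $D_t$ is small. So small damage grows, and $D_t\to D^*$. ∎

*Proof of Theorem 3(c).* Fix $\delta>0$, and set $D=\delta/k\xi$ and $b=B-D/2$. Let $r_l(v)$ be the probability that exactly one of $S'_{v/2}$ and $S''_{v/2}$ exceeds $l$. Then

$$k\xi\,\psi(D)=\frac1b\sum_{l\in\mathbb Z}\int_0^\infty P_{h-l}(u)\,\Big[q(x)\,\frac\xi x\,r_l\Big(\frac{\delta x}\xi\Big)\Big]_{x=u/kb}\,du .$$

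By (S1), neurons with $x>2\xi$ are inactive with probability exponentially small in $k$, so their contribution vanishes. For $x\le2\xi$, each integral tends to $q(\xi)r_l(\delta)/\nu$ by (S5). The sum is dominated, because $\int P_j\,du\le1/\nu$ for all $j$, and $r_l(v)\le v^n/n!$ with $n=\max(1,|l|)$.

Now $\sum_lr_l(\delta)=\mathbb E|S'_{\delta/2}-S''_{\delta/2}|$, and this difference is a symmetric walk at time $\delta$. The identity in (S7) with $\nu=h=0$ evaluates the mean as $\delta e^{-\delta}[I_0(\delta)+I_1(\delta)]$. Therefore

$$k\xi\,\psi(\delta/k\xi)\to\frac{\alpha(\xi)}\nu\,\delta e^{-\delta}\big[I_0(\delta)+I_1(\delta)\big].$$

The function $e^{-\delta}(I_0+I_1)$ has derivative $-e^{-\delta}I_1/\delta$ and falls from one to zero. So (5) has exactly one positive root, and the concavity of $\psi$ forces $k\xi D^*$ to converge to it. ∎

### E. Avalanche sizes and durations

*Proof of Theorem 3(b).* On the tree, damage crosses an excitatory link exactly when the target's other inputs sum to $h$. It crosses an inhibitory link exactly when they sum to $h+1$. These events involve disjoint subtrees, so the damage is a branching process. We give each damaged neuron the type $\pm$ of the link through which it was reached.

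Let $a_+=k\,\mathbb E[xP_h(kxB)]$ and $a_-=k\,\mathbb E[xP_{h+1}(kxB)]$. The marks of the two types are biased by $xP_h(kxB)$ and $xP_{h+1}(kxB)$, respectively. Let $\bar y_\pm$ be the resulting means of $y$.

Offspring numbers are mixed Poisson, with mean matrix $K_{ss'}=\bar y_sF_{s'}a_{s'}$ for both ways of drawing signs. This matrix is positive and has rank one and trace $\Lambda=1$. Second moments are finite, because $P_j$ decays exponentially and $y\le\mathrm{const}\,(1+x)$.

A critical, positively regular, nonsingular multitype branching process with finite second moments survives $n$ generations with probability asymptotic to $\mathrm{const}/n$ [17, Ch. V]. This gives the duration law.

For the size, let $e_s(z)=1-\mathbb E_s z^{\mathrm{size}}$. Expanding the branching equation as $z\uparrow1$ gives

$$e=(1-z)\mathbf 1+Ke-Q(e)+o(|e|^2+1-z),$$

where the components of $Q$ are quadratic forms that are positive on nonzero nonnegative vectors. Projecting on the left eigenvector of $K$ shows $|e|^2\asymp1-z$. Hence $e=Ke+o(|e|)$, so $e$ becomes parallel to $\bar y$, and the same projection gives $e\sim\mathrm{const}\,\bar y\sqrt{1-z}$.

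Karamata's Tauberian theorem for monotone sequences [18, Sec. XIII.5] yields $\mathbb P(\mathrm{size}>s)\sim c\,s^{-1/2}$. The initially flipped neuron has finite mean offspring, so it changes only the constants. ∎

### F. Distributed thresholds

Let $x$ have any distribution on a compact subset of $(0,\infty)$, including $x=1$. Draw thresholds independently, with $\mathbb P(h_i<j)=c\,(j/k)^\alpha$ for integers $0\le j\le\vartheta k$. Here $0<\alpha<1$, $\vartheta>0$, and $c$ is small. Let $\omega_j=\mathbb P(h_i=j)$.

Averaging (S2) over thresholds gives, with $S=S_{kxB}$,

$$f=\mathbb E\big[y\,\mathbf 1\{h_i<S\}\big],\qquad f'=\mathbb E\big[kxy(F_+\omega_S-F_-\omega_{S-1})\big],\qquad \Lambda=\mathbb E\big[kxy(F_+\omega_S+F_-\omega_{S-1})\big].$$

Fix $\nu>0$ and $B>0$ with $\nu B\max x<\vartheta$. By (S1), $S/k\to\nu xB$, with exponentially small probability of deviation. Also $k\omega_j\to c\alpha v^{\alpha-1}$ when $j/k\to v\in(0,\vartheta)$. Hence, locally uniformly,

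$$f\to f_\infty=c(\nu B)^\alpha\,\mathbb E[yx^\alpha],\qquad f'\to\frac{\alpha f_\infty}B,\qquad\Lambda\to\frac{\alpha f_\infty}{\nu B}.$$

The fixed point $B=(c\nu^\alpha\mathbb E[yx^\alpha])^{1/(1-\alpha)}$ lies in the allowed range for small $c$. It has slope $\alpha<1$ and limiting sensitivity $\alpha/\nu$. The argument of Sec. II A then gives a critical point with $F_+\to(1+\alpha)/2$, whose limiting activity tends to zero with $c$.
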